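\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}

\title{Exponential mixing of time inhomogeneous diffusion processes with killing: a necessary and sufficient condition on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniformly elliptic diffusion processes with measurable, time dependent coefficients in a bounded domain of $\R^d$. They are killed at the boundary, and also at a rate which may grow like the inverse square of the distance to the boundary. We assume that the killing does not degenerate near the boundary, which is automatic in Lipschitz domains and in simply connected planar domains. We determine exactly the domains in which all such processes, conditioned on survival, forget their initial distribution uniformly and exponentially fast. The criterion is expressed in the quasihyperbolic metric, and it yields convergence in relative error. In the plane, we also obtain a different criterion which is necessary and sufficient for each individual time homogeneous process, including Brownian motion in any bounded simply connected domain. Without the non-degeneracy assumption, we prove mixing in a class containing John domains and H\"older domains of exponent larger than $1/3$. A particle approximation with error $O(N^{-1/2})$, uniformly in time, follows.
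\end{abstract}

\section{Introduction}

Fix a bounded connected open set $D\subset\R^d$, $d\geq1$, with no regularity assumption on its boundary, and write $\phi(x)=d(x,\partial D)$. We are interested in the solutions of
\begin{equation}\label{eq:sde}
dZ_t=\sigma(t,Z_t)\,dW_t+b(t,Z_t)\,dt,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion, $\sigma$ and $b$ are bounded Borel functions on $[0,\infty)\times\R^d$, and $\sigma$ is uniformly elliptic. Weak uniqueness may fail for such coefficients, so we work with any strong Markov family $(\P_{s,x})$ of weak solutions, with $Z_s=x$ under $\P_{s,x}$. Such families exist (see \cite{Krylov} and its references).

Given a Borel function $\kappa:[0,\infty)\times D\to[0,\infty)$ and an independent exponential variable $\mathbf e$ of mean one, the killing time is
\[
\tau=\inf\Big\{t\geq s:\ Z_t\notin D\ \text{ or }\ \int_s^t\kappa(r,Z_r)\,dr\geq\mathbf e\Big\}.
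\]
For a bounded Borel function $f$ and a probability measure $\mu$ on $D$, set
\[
Q_{s,t}f(x)=\E_{s,x}\big[f(Z_t);\,t<\tau\big],\qquad
\Phi_{s,t}(\mu)=\frac{\mu Q_{s,t}}{\mu Q_{s,t}\1}.
\]
Thus $\Phi_{s,t}(\mu)$ is the law of $Z_t$ given survival up to time $t$. We call the process \emph{uniformly mixing} if, for some $C,\gamma>0$,
\begin{equation}\label{eq:mix}
\|\Phi_{s,t}(\mu_1)-\Phi_{s,t}(\mu_2)\|_{TV}\leq Ce^{-\gamma(t-s)}
\qquad\text{for all }0\le s\leq t\text{ and all }\mu_1,\mu_2,
\end{equation}
where $\|\nu\|_{TV}=\sup_{|f|\le1}|\nu(f)|$.

Del Moral and Villemonais \cite[Theorem~1]{DV} proved \eqref{eq:mix} for $C^2$ domains, time periodic coefficients with $\sigma,b$ Lipschitz in space, and bounded $\kappa$, under an additional smoothness condition near $\partial D$. Abstract criteria for \eqref{eq:mix} were then developed in \cite{CV16,CV18,BCG}. They have been applied to non-periodic diffusions in dimension one \cite{CV18} and to homogeneous diffusions in smooth domains \cite{CCV}. On the analytic side, H\'uska, Pol\'a\v cik and Safonov \cite{HPS} proved a Harnack inequality for quotients of positive solutions, and exponential separation, for nonautonomous equations with bounded coefficients in Lipschitz domains. In essence this removes periodicity in Lipschitz domains, and we claim no novelty for that case. De Silva and Savin \cite{DS} obtained a local parabolic boundary Harnack principle in H\"older domains of exponent larger than $1/2$, and of any exponent for the heat equation. In arbitrary bounded domains, one has exponential separation of the norms of solutions \cite{Huska} and, in the homogeneous case, convergence with a prefactor depending on the initial law \cite{CV23}. The uniformity required in \eqref{eq:mix} can fail in such domains.

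For time independent operators, the influence of the geometry has mostly been studied through intrinsic ultracontractivity \cite{DaSi}, which implies \eqref{eq:mix}. Sufficient conditions were given by Ba\~nuelos \cite{Ban} in terms of the quasihyperbolic distance, by Bass and Burdzy \cite{BB} for several classes including twisted H\"older domains of order larger than $1/3$, and by Kim and Song \cite{KiSo} for nonsymmetric operators. For the Laplacian, Aikawa \cite{Aik} gave a general sufficient integral condition on the widths of the sublevel sets of the Green function. Ba\~nuelos and Davis \cite{BD} found a characterization among planar domains bounded by graphs.

Our first aim is to replace sufficient conditions on the domain by an exact one. We consider all uniformly elliptic processes with $\kappa=O(\phi^{-2})$ whose killing does not degenerate near $\partial D$, and we characterize the domains in which they are all uniformly mixing. The criterion is an integral condition along curves that move away from a base point at linear speed in the quasihyperbolic metric. An example shows that the widths of level sets do not decide the question. In the plane we also characterize uniform mixing for each homogeneous process, and the resulting condition is strictly weaker. So dependence on time does change the answer. To our knowledge both characterizations are new, the second one even for Brownian motion in simply connected domains. Our second aim is to derive a particle approximation of $\Phi_{s,t}(\mu)$ which is uniform in time.

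Several ingredients of the proofs are borrowed. The local estimates are those of Krylov and Safonov \cite{KS79,KS80}. The decomposition into dyadic levels is a form of the box argument of \cite{BB,Aik}. The function $V$ of Lemma~\ref{lem:V} is a space-time analogue of Ancona's strong barrier \cite{Anc}. Proving a Carleson estimate through a sequence of points with growing values is classical (see for instance \cite{DS}), and the planar case uses the idea of Cranston and McConnell \cite{CM} of bounding conditioned lifetimes by the area. The main new steps are the reduction of both boundary estimates to curves of linear escape, and the construction of a killing rate which slows the conditioned process down along any such curve.

Section~\ref{sec:main} contains the statements and examples, Section~\ref{sec:part} the particle approximation, and Section~\ref{sec:proof} the proofs.

\section{Main result}\label{sec:main}

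The quasihyperbolic length of a curve in $D$ is $\int|dz|/\phi(z)$. Let $k(x,y)$ be the associated distance. We fix $x_0\in D$ and write
\[
k(x)=k(x_0,x),\qquad U_\ell=\{x\in D:k(x)>\ell\},\qquad R=\max_D\phi .
\]
For $M\geq1$, let $\Gamma_M$ be the set of curves $\psi:[0,L]\to D$, with $L<\infty$ arbitrary, which are $1$-Lipschitz for $k$ and satisfy
\[
\psi(0)=x_0,\qquad k(\psi(\ell))\geq\ell/M\quad\text{for all }\ell\in[0,L].
\]
The geometric condition is
\begin{equation}\tag{G}
\Theta_M:=\sup_{\psi\in\Gamma_M}\int_0^L\max_{\ell\leq\ell'\leq L}\phi(\psi(\ell'))^2\,d\ell<\infty
\qquad\text{for every }M\geq1 .
\end{equation}
We use two assumptions on the process.

\medskip\noindent\textbf{Assumption (H).} There is $\Lambda\geq1$ such that, everywhere and for all $\xi\in\R^d$,
\[
\Lambda^{-1}|\xi|\leq|\sigma\xi|\leq\Lambda|\xi|,\qquad |b|\leq\Lambda,\qquad 0\leq\kappa\leq\Lambda\phi^{-2}.
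\]

\noindent\textbf{Assumption (K).} There is $p\in(0,1)$ such that, for all $s\geq0$ and $x\in D$, with $\P_{s,x}$-probability at least $p$, the time $\tau$ exceeds neither $s+\phi(x)^2$ nor the exit time from $B(x,4\phi(x))$.

\medskip
In many domains (K) follows from (H); see Remark~\ref{rem:K}.

\begin{theorem}\label{thm:main}
For any bounded connected open set $D\subset\R^d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ satisfies (G).
\item[(ii)] Every process satisfying (H) and (K) is uniformly mixing.
\item[(iii)] For every process satisfying (H) and (K), there are $C,\gamma,T>0$ such that
\begin{equation}\label{eq:rel}
\big|\Phi_{s,t}(\mu_1)(f)-\Phi_{s,t}(\mu_2)(f)\big|\leq Ce^{-\gamma(t-s)}\,\Phi_{s,t}(\mu_2)(f)
\end{equation}
for all $s\ge0$, $t\geq s+2T$, all probability measures $\mu_1,\mu_2$ on $D$ and all bounded Borel $f\geq0$.
\end{enumerate}
Under (G), the constants can be chosen to depend only on $D$, $\Lambda$ and $p$.
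\end{theorem}

The next result concerns one process at a time. We call a process homogeneous if its coefficients and the family $(\P_{s,x})$ are invariant under time shifts.

\begin{theorem}\label{thm:plane}
Assume (H) and (K). If the process is uniformly mixing, then
\begin{equation}\tag{G$_0$}
C_0:=\sup_{x\in D}\phi(x)^2k(x)<\infty .
\end{equation}
If $d=2$ and the process is homogeneous, it is uniformly mixing if and only if (G$_0$) holds.
\end{theorem}

Assumption (K) can be dropped under a stronger geometric condition, modelled on that of \cite{Aik}. Let $w(\ell)$ be the smallest $r>0$ such that $|B(x,r)\cap U_\ell|\leq\frac12|B(x,r)|$ for all $x\in\R^d$. The function $w$ is finite and nonincreasing.

\begin{theorem}\label{thm:width}
Assume (H) and
\begin{equation}\tag{W}
\int_0^\infty w(\ell)^2\,d\ell<\infty .
\end{equation}
Then \eqref{eq:mix} and \eqref{eq:rel} hold, with constants depending only on $D$ and $\Lambda$.
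\end{theorem}

\begin{remark}\label{rem:K}
Under (H), each of the following conditions implies (K). The tube and hitting estimates used here are recalled in Section~\ref{sec:local}.
\begin{enumerate}
\item There is $\eta>0$ with $|B(z,r)\setminus D|\geq\eta r^d$ for all $z\in\partial D$ and $r\leq R$. Apply the hitting estimate to $\overline B(z,\phi(x))\setminus D$, where $z$ is a boundary point nearest to $x$.
\item $d=2$ and $D$ is simply connected. By the tube estimate, with probability bounded below, $Z$ closes a loop around $\overline B(x,\phi(x))$ within time $\phi(x)^2$ and without leaving $B(x,4\phi(x))$. This loop meets the connected unbounded set $\R^2\setminus D$.
\item $D$ is arbitrary and $\kappa\geq c\phi^{-2}$ for some $c>0$. With probability bounded below, $Z$ stays in $B(x,\phi(x)/2)$ for a time $\phi(x)^2$. It is then killed with probability at least $1-e^{-4c/9}$.
\end{enumerate}
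\end{remark}

\begin{remark}\label{rem:ex}
Here are some examples.
\begin{enumerate}
\item If $\phi^2\leq h(k)$ with $h$ nonincreasing and integrable, then $\Theta_M\leq M\int_0^\infty h$. In a Lipschitz domain $\phi\leq Ce^{-ck}$, so Theorem~\ref{thm:main} contains \cite[Theorem~1]{DV}. Conversely, considering geodesics gives $C_0\leq\Theta_1$. Hence (G) implies (G$_0$), and it follows from $\phi^2k\leq C\log^{-2}(2+k)$.

\item We have $w(\ell)^d\leq C|U_\ell|$, so (W) holds if $k\in L^a(D)$ for some $a>d/2$. This covers John domains, in which $k$ is exponentially integrable \cite{SS}. Suppose next that $D$ is locally the region above the graph of an $\alpha$-H\"older function, $\alpha<1$. At height $h$ above the graph, $\phi\geq ch^{1/\alpha}$, and moving upwards gives $k\leq Ch^{1-1/\alpha}$. For large $\ell$, the set $U_\ell$ is therefore covered by a bounded number of layers of vertical thickness $C\ell^{-\alpha/(1-\alpha)}$. So $w(\ell)\le C\ell^{-\alpha/(1-\alpha)}$, and (W) holds for $\alpha>1/3$.

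\item For $n\geq1$, take a square room of side $2^{-n}$, entered through a corridor of length $2^{-n}$ and width $8^{-n}$. Take also a large square centred at $x_0$. In $D_{\rm ser}$, the rooms lie in a row along an axis of the large square, each being joined by its corridor to the previous one, and the first to the large square. In $D_{\rm par}$, every corridor is attached directly to the large square. Both domains are bounded and simply connected. In both, $k\asymp4^n+\log(2^{-n}/\phi)$ in room $n$, and $\phi\leq Ck^{-3/2}$ outside the rooms. So (G$_0$) holds, and every homogeneous process satisfying (H) is uniformly mixing. In both, $\sup_{U_\ell}\phi^2\asymp1/\ell$ for large $\ell$, which is not integrable.

In $D_{\rm ser}$ the axis is a geodesic, and each room with its corridor contributes at least a fixed constant to $\Theta_1$. Hence (G) fails, and some inhomogeneous process is not uniformly mixing.

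In $D_{\rm par}$, (G) holds. Indeed, once $\psi\in\Gamma_M$ has visited room $n$, its parameter satisfies $\ell\geq c4^n$. In the part of corridor $n$ within distance $\epsilon2^{-n}$ of the large square, $k\leq C(\epsilon4^n+\log(1/\phi))$. For $\epsilon=\epsilon(M)$ small, the Euclidean speed of $\psi$ in this part is thus at most $\phi(\psi(\ell))\leq e^{-c\ell/M}$. For $n\geq n_0(M)$ this is too slow to cross it. So $\psi$ visits at most $n_0(M)$ rooms, and each contributes $O(M)$ to the integral.
\end{enumerate}
\end{remark}

\begin{remark}
The process which proves (ii)$\Rightarrow$(i) is a Brownian motion with a time dependent killing rate comparable to $\phi^{-2}$. We do not know whether (G) remains necessary if only bounded rates are allowed. For a given process satisfying (H) and (K), with bounded rate or not, (G) is sufficient and (G$_0$) is necessary.
\end{remark}

\section{Uniform convergence of a particle approximation}\label{sec:part}

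Uniform convergence of Fleming--Viot systems is proved in \cite{DV}, and a sharp quantitative version for Brownian particles in \cite{CCJS}. In rough domains these systems may explode \cite{LL}. We therefore use a rejection scheme of the type studied in \cite{OV}, which is always well defined.

Assume (H), together with either (G) and (K), or (W). Let $T$ and $\varepsilon$ be given by Lemma~\ref{lem:key} below, and put $t_n=s+nT$ and $\mu_0^N=\mu$. Given $\mu^N_{n-1}$, run independent copies of the process on $[t_{n-1},t_n]$ with initial law $\mu^N_{n-1}$, until $N$ of them have survived. Let $\mu_n^N$ be the empirical measure of their final positions.

\begin{theorem}
There is $C'>0$ such that, for all $s$, $\mu$, $N$ and all bounded Borel $f$,
\[
\sup_{n\geq0}\ \E\Big[\big|\mu_n^N(f)-\Phi_{s,t_n}(\mu)(f)\big|^2\Big]^{1/2}\leq\frac{C'\|f\|_\infty}{\sqrt N}.
\]
\end{theorem}

\begin{proof}
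We use the telescoping decomposition of \cite{DG}. Given the past, $\mu_m^N$ is the empirical measure of $N$ independent samples from $\eta_m=\Phi_{t_{m-1},t_m}(\mu^N_{m-1})$. The error equals $\sum_{m=1}^n\Delta_m$, where $\Delta_m=\Phi_{t_m,t_n}(\mu_m^N)(f)-\Phi_{t_m,t_n}(\eta_m)(f)$. Put
\[
g=\frac{Q_{t_m,t_n}\1}{\eta_m(Q_{t_m,t_n}\1)},\qquad F(x)=\Phi_{t_m,t_n}(\delta_x)(f)-\Phi_{t_m,t_n}(\eta_m)(f).
\]
Then $\eta_m(g)=1$ and $\eta_m(gF)=0$. Lemma~\ref{lem:key} gives $g\leq1/\varepsilon$ (for $m=n$, $g=1$), and \eqref{eq:mix} gives $\|F\|_\infty\leq Ce^{-\gamma(n-m)T}\|f\|_\infty$. Moreover,
\[
|\Delta_m|=\frac{|\mu_m^N(gF)|}{\mu_m^N(g)}\leq|\mu_m^N(gF)|+\|F\|_\infty|1-\mu_m^N(g)|.
\]
Hence the $L^2$ norm of $\Delta_m$ is at most $2Ce^{-\gamma(n-m)T}\|f\|_\infty/(\varepsilon\sqrt N)$. Summing over $m$ concludes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

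Assumption (H) is in force throughout. The letters $c,C$ denote positive constants which may change from line to line. The implication (i)$\Rightarrow$(iii) and Theorem~\ref{thm:width} rest on the following lemma, proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Assume either (G) and (K), or (W). There are $T>0$ and $\varepsilon\in(0,1)$ such that
\[
\Phi_{s,r}(\mu)(Q_{r,t}f)\geq\varepsilon\|Q_{r,t}f\|_\infty
\]
for all $s\ge0$, $r\geq s+T$, $t\geq r+T$, all $\mu$ and all bounded Borel $f\geq0$.
\end{lemma}

We deduce \eqref{eq:rel} by the classical contraction argument of Birkhoff and Hopf. Let $r=s+T$ and $s'=s+2T$. For bounded $g\ge0$, the lemma gives
\[
\varepsilon\,Q_{s,r}\1(x)\,\|Q_{r,s'}g\|_\infty\leq Q_{s,s'}g(x)\leq Q_{s,r}\1(x)\,\|Q_{r,s'}g\|_\infty .
\]
Consequently, for bounded $g\geq0$ and $h>0$,
\begin{equation}\label{eq:proj}
\sup_D\frac{Q_{s,s'}g}{Q_{s,s'}h}\leq\varepsilon^{-2}\inf_D\frac{Q_{s,s'}g}{Q_{s,s'}h}.
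\end{equation}
Fix $t$ and $f\geq0$, and let $\underline m_s$ and $\overline m_s$ be the infimum and supremum of $Q_{s,t}f/Q_{s,t}\1$. The interval $[\underline m_s,\overline m_s]$ contains every $\Phi_{s,t}(\mu)(f)$, and it shrinks as $s$ decreases. For $s'\leq t$, apply \eqref{eq:proj} to $h=Q_{s',t}\1$ and $g=Q_{s',t}f-\underline m_{s'}h$. We get $\overline m_s-\underline m_{s'}\leq\varepsilon^{-2}(\underline m_s-\underline m_{s'})$, hence
\[
\overline m_s-\underline m_s\leq(1-\varepsilon^2)(\overline m_{s'}-\underline m_{s'}).
\]
Also $\overline m_{t-2T}\leq\varepsilon^{-2}\underline m_{t-2T}$ by \eqref{eq:proj}. If $t-s\geq2nT$ with $n\geq1$, it follows that
\[
\overline m_s-\underline m_s\leq\varepsilon^{-2}(1-\varepsilon^2)^{n-1}\,\underline m_s .
\]
This is \eqref{eq:rel}. Applying \eqref{eq:rel} to $f_+$ and $f_-$, and enlarging $C$ to cover $t-s<2T$, gives \eqref{eq:mix}. This proves (i)$\Rightarrow$(iii)$\Rightarrow$(ii) and Theorem~\ref{thm:width}. The implication (ii)$\Rightarrow$(i) is proved in Section~\ref{sec:nec}, and Theorem~\ref{thm:plane} in Section~\ref{sec:plane}.

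\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

After collecting local estimates, we prove two intermediate results. The conditioned process puts a fixed mass near $x_0$ (Lemma~\ref{lem:return}), and the supremum of $Q_{r,t}f$ is controlled by earlier values near $x_0$ (Lemma~\ref{lem:carleson}).

\subsubsection{Local estimates}\label{sec:local}

We use the following standard facts \cite{GO}. Geodesics for $k$ exist, the sets $\{k\leq\ell\}$ are compact, and
\[
|\log(\phi(x)/\phi(y))|\leq k(x,y),\qquad|x-y|\leq(e^{k(x,y)}-1)\phi(x).
\]
If $|x-y|\leq a\phi(x)$ with $a<1$, the segment $[x,y]$ has quasihyperbolic length at most $-\log(1-a)$. Put
\[
B_z=\overline B(z,\phi(z)/4),\qquad B_0=B_{x_0}.
\]
Then $k(z,z')\leq1/5$ implies $z'\in B_z$. If $k(y)\geq\ell+1$, then $B(y,\phi(y)/2)\subset U_\ell$, so that $\phi(y)\leq2w(\ell)$. In particular (W) implies (G), by Remark~\ref{rem:ex}.1. If $\mathcal N\subset D$ is $1/5$-separated for $k$, the balls $B(z,\phi(z)/20)$, $z\in\mathcal N$, are disjoint. Hence
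\begin{equation}\label{eq:area}
\sum_{z\in\mathcal N}\phi(z)^2\leq400|D|/\pi\qquad\text{when }d=2.
\end{equation}

We need three classical estimates for the unkilled process. By parabolic scaling they are uniform in $s$, $x$ and in the scale $r\leq r_0$, for any fixed $r_0$. Their constants depend only on $d,\Lambda,r_0$ and the parameters shown.

\smallskip\noindent\emph{Tube estimate} (the support theorem, see \cite[Section~I.8]{Bass} and \cite[Section~2]{Krylov}). If $\chi:[0,1]\to\R^d$ is $a$-Lipschitz and $\chi(0)=0$, then
\[
\P_{s,x}\Big(\sup_{v\leq1}|Z_{s+r^2v}-x-r\chi(v)|<\epsilon r\Big)\geq c(a,\epsilon)>0.
\]

\noindent\emph{Hitting estimate} (\cite{KS79}, \cite[Section~3]{Krylov}). If $F\subset\overline B(x,2r)$ is closed and $|F|\geq\eta r^d$, then with $\P_{s,x}$-probability at least $c(\eta)>0$, $Z$ hits $F$ before time $s+r^2$ and before leaving $B(x,4r)$.

\smallskip\noindent\emph{Harnack inequality} (\cite{KS80}; see \cite[Section~4]{Krylov} for strong Markov families). Let $r=\phi(z)$ and $\mathcal C=[s,s+3r^2]\times\overline B(z,r/2)$. Let $u\geq0$ and $v$ be bounded Borel functions on $\mathcal C$, with $|v|\leq\Lambda'r^{-2}$. Assume that
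\[
u(t,y)=\E_{t,y}\Big[e^{-\int_t^Sv(t',Z_{t'})dt'}u(S,Z_S)\Big]
\]
for all $(t,y)\in\mathcal C$ and all stopping times $S\ge t$ not exceeding the exit time from $\mathcal C$. Then
\begin{equation}\label{eq:harnack}
u(s+h,y')\leq C(\Lambda')\,u(s,y)\qquad\text{for }y,y'\in B_z,\ h\in[r^2,2r^2].
\end{equation}
The case of a potential $v$ reduces to the usual case $v=0$ by adding a coordinate. Rescale to $r=1$, extend $v$ by zero, and let $dY=dW'-(v+\frac12)dt$ with $W'$ an independent Brownian motion. Then $(t,y,\xi)\mapsto e^{\xi}u(t,y)$ has the mean value property, without potential, for the uniformly elliptic diffusion $(Z,Y)$.

\smallskip
By the hitting estimate, there is $p'\in(0,1)$ such that, for all $s,x,\ell$,
\begin{equation}\label{eq:exit}
\P_{s,x}\big(Z_t\notin U_\ell\text{ for some }t\in[s,s+w(\ell)^2]\big)\geq p'.
\end{equation}

Let $k(z,z')\leq1/5$ and $h\in[\phi(z)^2,2\phi(z)^2]$. We say that the process, started in $B_z$, makes a \emph{move} from $z$ to $z'$ of duration $h$ if it stays alive and in $B(z,\phi(z)/2)$ for a time $h$, and ends in $B_{z'}$. Unless otherwise stated, $h=\phi(z)^2$. Apply the tube estimate with radius $\phi(z)/8$ around the segment from the starting point to $z'$, and note that $\kappa\leq4\Lambda\phi(z)^{-2}$ in this tube. We find that every move has probability at least some $q=q(d,\Lambda,R)\in(0,1)$. Repeating the move from $z$ to $z$ gives
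\begin{equation}\label{eq:stay}
Q_{s,t}\1(y)\geq q^{1+(t-s)/\phi(z)^2},\qquad y\in B_z .
\end{equation}

\begin{lemma}\label{lem:chain}
Assume $\Theta_1<\infty$ or $d=2$. There are $T_1\geq3R^2$ and $C_1>0$ such that, for all $y\in D$ and $r\geq s+T_1$,
\begin{equation}\label{eq:lower}
Q_{s,r}\1_{B_0}(y)\geq e^{-C_1(1+k(y)+r-s)},
\end{equation}
and, for all $t\geq r+3R^2$ and bounded Borel $f\geq0$,
\begin{equation}\label{eq:chain}
Q_{r,t}f(y)\leq e^{C_1(1+k(y)+r-s)}\inf_{B_0}Q_{s,t}f .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a unit speed geodesic from $x_0$ to $y$. Put $n=\lceil5k(y)\rceil$ and $z_i=\psi(\min(i/5,k(y)))$ for $0\le i\le n$. The sum $\sum_i\phi(z_i)^2$ is at most $2R^2+5\Theta_1$. When $d=2$ it is also at most $R^2+400|D|/\pi$, by \eqref{eq:area}. Let $T_1$ be $3R^2$ plus a finite one of these bounds.

Make the moves $z_n\to\dots\to z_0$. The remaining part of $r-s$ is at least $\phi(x_0)^2$, so it is the total duration of at most $(r-s)/\phi(x_0)^2$ moves from $x_0$ to $x_0$, with durations in $[\phi(x_0)^2,2\phi(x_0)^2]$. This gives \eqref{eq:lower}. For \eqref{eq:chain}, apply \eqref{eq:harnack} to $Q_{\cdot,t}f$, with $v=\kappa$, along the same chain in the opposite order.
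\end{proof}

We next cut the trajectory into \emph{steps}. Put $\theta_0=s$ and
\[
\theta_{n+1}=\big(\theta_n+\phi(Z_{\theta_n})^2\big)\wedge\inf\big\{t\geq\theta_n:|Z_t-Z_{\theta_n}|\geq\phi(Z_{\theta_n})/2\big\}.
\]
During a step, $Z$ stays within quasihyperbolic distance $\log2$ of $Z_{\theta_n}$, and $\phi(Z_t)\leq\frac32\phi(Z_{\theta_n})$. Continuity of the paths gives $\lim_n\theta_n\geq\tau$. Define
\[
\mathcal Pg(s,x)=\E_{s,x}[g(\theta_1,Z_{\theta_1});\,\theta_1<\tau],\qquad
O_r=\int_s^\tau\1_{\{\phi(Z_t)\leq r\}}\,dt .
\]

\begin{lemma}\label{lem:V}
Assume (K). For all $s,x,r$ and all integers $m\geq0$,
\begin{equation}\label{eq:occ}
\P_{s,x}(O_r>mr^2)\leq(1-p)^m .
\end{equation}
There are $\beta\in(0,1]$, $\rho\in(0,1)$ and a function $V$ on $[0,\infty)\times D$ such that
\begin{equation}\label{eq:V}
\phi^\beta\leq V\leq C\phi^\beta,\qquad\mathcal PV\leq\rho V,\qquad Q_{s,s+R^2}\1\leq R^{-\beta}V(s,\cdot).
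\end{equation}
Finally, for all $s,x$ and $n,\ell\ge0$,
\begin{equation}\label{eq:few}
\P_{s,x}\big(k(Z_t)\leq\ell\text{ for some }t\in[\theta_n,\tau)\big)\leq Ce^\ell\rho^n .
\end{equation}
\end{lemma}

\begin{proof}
Open a time window of length $r^2$ when the process first lies in $\{\phi\leq r\}$, and repeat after the window closes. By (K), each window is survived with conditional probability at most $1-p$. On $\{O_r>mr^2\}$, at least $m$ windows are survived. This proves \eqref{eq:occ}, and so $\E_{s,x}O_r\leq r^2/p$.

To reach $\{\phi\geq5\phi(x)\}$, the process must leave $B(x,4\phi(x))$. Choose $\beta\in(0,1]$ with $1-p\leq5^{-2\beta}$. Applying (K) at the hitting times of the sets $\{\phi=5^m\phi(x)\}$ gives
\begin{equation}\label{eq:up}
\P_{s,x}\big(\phi(Z_t)\geq\lambda\phi(x)\text{ for some }t<\tau\big)\leq25\lambda^{-2\beta},\qquad\lambda>0.
\end{equation}
Let $N_r$ be the number of $n$ such that $\theta_n<\tau$ and $r\leq\phi(Z_{\theta_n})<2r$. With conditional probability at least $q$, such a step is survived and has full duration, in which case it contributes at least $r^2$ to $O_{3r}$. Thus $\E_{s,x}N_r\leq9/(pq)$ for all $s,x$. By the Markov property at the first such step and \eqref{eq:up},
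\[
\E_{s,x}N_{2^i\phi(x)}\leq\frac9{pq}\min(1,25\cdot4^{-\beta i}),\qquad i\in\mathbb Z .
\]
Set $V=\sum_{n\geq0}\mathcal P^n\phi^\beta$. Then, for some $C>1$,
\[
\phi(x)^\beta\leq V(s,x)\leq\sum_{i\in\mathbb Z}(2^{i+1}\phi(x))^\beta\,\E_{s,x}N_{2^i\phi(x)}\leq C\phi(x)^\beta .
\]
Hence $\mathcal PV=V-\phi^\beta\leq\rho V$ with $\rho=1-1/C$. Since $\tau-s\leq\sum_n\phi(Z_{\theta_n})^2\1_{\{\theta_n<\tau\}}$, we have $\E_{s,x}(\tau-s)\leq R^{2-\beta}V(s,x)$. Markov's inequality completes the proof of \eqref{eq:V}.

On the event in \eqref{eq:few}, there is $m\geq n$ with $\theta_m<\tau$ and $\phi(Z_{\theta_m})\geq\frac23\phi(x_0)e^{-\ell}$. As $\mathcal P^m\phi^\beta\leq CR^\beta\rho^m$, Markov's inequality and summation over $m$ give \eqref{eq:few}.
\end{proof}

\subsubsection{Intermediate results}

\begin{lemma}\label{lem:return}
Assume either (G) and (K), or (W). There are $T_2,c>0$ such that
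\begin{equation}\label{eq:return}
Q_{s,t}\1_{B_0}\geq c\,Q_{s,t}\1\qquad\text{whenever }t\geq s+T_2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} We work under $\P=\P_{s,x}$. For $j\geq0$, let $S_j$ be the first time $t\geq s$ at which $Z_t\in\{k\leq2^j\}$. Then $S_{j+1}\leq S_j$, and $S_j=s$ for $j\geq J$, where $J\ge0$ is the smallest integer with $k(x)\leq2^J$. Given $T'>0$, put
\[
A_j=\{S_j\leq s+T',\ S_j<\tau\},\qquad A_*=\{s+T'<\tau\}\setminus A_0 .
\]
On $A_*$ there is a unique $i\geq1$ with $S_i\leq s+T'<S_{i-1}$, and $A_j$ holds for every $j\geq i$. Suppose that we can find $T'$, $C$ (independent of $s,x$) and events $E_j$, $j\ge1$, such that
\begin{enumerate}
\item[(a)] $\P(A_j\cap E_j)\leq Ce^{-(C_1+1)2^j}\,\P(A_j)$;
\item[(b)] on $A_*$, some $E_j$ with $j\geq i$ occurs.
\end{enumerate}
Let $T_2=T'+T_1$ and $u=Q_{s,s+T_2}\1_{B_0}(x)$. The strong Markov property at $S_j$ and \eqref{eq:lower} give $\P(A_j)\leq e^{C_1(1+2^j+T_2)}u$. Therefore
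\[
Q_{s,s+T_2}\1(x)\leq\P(A_0)+\sum_{j\geq1}\P(A_j\cap E_j)\leq e^{C_1(1+T_2)}\Big(e^{C_1}+C\sum_{j\ge1}e^{-2^j}\Big)u .
\]
This is \eqref{eq:return} for $t=s+T_2$. Larger $t$ follow from $Q_{s,t}=Q_{s,t-T_2}Q_{t-T_2,t}$.

\smallskip\noindent\emph{Step 2: (a) and (b) under (G) and (K).} Recall that $C_0\leq\Theta_1<\infty$. For an integer $N\ge1$, let
\[
E_j'=\{S_j+2NC_0<S_{j-1}\wedge\tau\}.
\]
Before time $S_{j-1}\wedge\tau$ we have $\phi(Z)^2\leq C_02^{1-j}$. So \eqref{eq:occ} gives
\begin{equation}\label{eq:Eprime}
\P(A_j\cap E_j')\leq(1-p)^{N2^j}\P(A_j).
\end{equation}
Let $(\theta_n^j)_n$ be the sequence of steps started at time $S_j$, and put
\[
E_j''=\{\theta^j_{N2^j}\leq S_{j-1}<\tau\}.
\]
By \eqref{eq:few}, $\P(A_j\cap E_j'')\leq Ce^{2^j}\rho^{N2^j}\P(A_j)$. We fix $N$ so large that (a) holds for $E_j=E_j'\cup E_j''$. This choice does not depend on $T'$, and we now set
\[
T'=2\Theta_{8N}+2NC_0 .
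\]

Suppose that $A_*$ occurs and that no $E_j$ with $j\geq i$ does. We claim that
\begin{equation}\label{eq:claim}
S_i-s\leq2\Theta_{8N}.
\end{equation}
We may assume $i<J$. Let $i<j\leq J$. Since $S_{j-1}<\tau$ and $E''_j$ fails, we have $\theta^j_n\leq S_{j-1}<\theta^j_{n+1}$ for some $n<N2^j$. Let $\Pi_j$ be the polygonal line with vertices
\[
Z_{\theta^j_0},\ \dots,\ Z_{\theta^j_n},\ Z_{S_{j-1}},
\]
and let $m_j=\max_{\Pi_j}\phi$. The quasihyperbolic length of $\Pi_j$ is at most $N2^j$. On $\Pi_j$ we have $k\geq2^{j-1}-\log2\geq2^{j-2}$. Also $S_{j-1}-S_j\leq N2^jm_j^2$.

Define a curve $\psi$ as follows. On $[0,N2^{i+1}]$, it runs at constant speed along a geodesic from $x_0$ to $Z_{S_i}$, which has length $2^i$. On $[N2^j,N2^{j+1}]$, for $i<j\leq J$, it runs backwards along $\Pi_j$ at constant quasihyperbolic speed. Then $\psi\in\Gamma_{8N}$. For this curve, the integrand in (G) is at least $m_j^2$ on $[N2^{j-1},N2^j]$. Hence
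\[
S_i-s=\sum_{j=i+1}^J(S_{j-1}-S_j)\leq\sum_{j=i+1}^JN2^jm_j^2\leq2\Theta_{8N},
\]
which is \eqref{eq:claim}. Since $E_i'$ fails, we obtain
\[
s+T'<S_{i-1}\wedge\tau\leq S_i+2NC_0\leq s+T'.
\]
This contradiction proves (b).

\smallskip\noindent\emph{Step 3: (a) and (b) under (W).} Let $h_j=N2^jw(2^{j-1})^2$ and $E_j=\{S_j+h_j<S_{j-1}\wedge\tau\}$. By \eqref{eq:exit}, $\P(A_j\cap E_j)\leq(1-p')^{N2^j}\P(A_j)$, so (a) holds for $N$ large. By (W), $T'=\sum_{j\ge1}h_j$ is finite. If $A_*$ occurs and no $E_j$ with $j\geq i$ does, then $s+T'<S_{i-1}\wedge\tau\leq s+\sum_{j\geq i}h_j$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:carleson}
Assume either (G) and (K), or (W). There are $T_3,C>0$ such that, for all bounded Borel $f\geq0$ and $t\geq s+T_1+T_3$,
\[
\|Q_{s+T_1,t}f\|_\infty\leq C\inf_{B_0}Q_{s,t}f .
\]
\end{lemma}

\begin{proof}
The number $T_3\ge3R^2$ is chosen below. Replacing $f$ by $Q_{s+T_1+T_3,t}f$, we may assume $t=s+T_1+T_3$. Put
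\[
u(r,y)=Q_{r,t}f(y),\qquad r_0=s+T_1,\qquad\Omega=[r_0,t-3R^2]\times D .
\]
By \eqref{eq:chain},
\begin{equation}\label{eq:apriori}
u(r,y)\leq Ae^{C_1k(y)}\ \text{ on }\Omega,\qquad\text{where }A=e^{C_1(1+T_1+T_3)}\inf_{B_0}u(s,\cdot).
\end{equation}
We may assume $A>0$, and we have to show that $u(r_0,\cdot)\leq CA$.

\smallskip\noindent\emph{Under (G) and (K).} Set
\[
\eta=\frac{\log(1/\rho)}{C_1+1},\qquad M=4+\frac4\eta,\qquad T_3=\Theta_M+3R^2 .
\]
By the last inequality in \eqref{eq:V}, $g=u/V$ is bounded on $\Omega$. By \eqref{eq:apriori} and $V\geq\phi(x_0)^\beta e^{-k}$, we also have $g\leq A'e^{(C_1+1)k}$ on $\Omega$, where $A'=A\phi(x_0)^{-\beta}$. Suppose that
\[
g(r_0,y_0)>A'e^{2(C_1+1)}\quad\text{for some }y_0\in D.
\]
On $\Omega$ we have $u=\mathcal Pu$ and $\mathcal PV\leq\rho V$. So, as long as $(r_n,y_n)\in\Omega$, we can choose $(r_{n+1},y_{n+1})$ with
\[
0\leq r_{n+1}-r_n\leq\phi(y_n)^2,\qquad|y_{n+1}-y_n|\leq\frac{\phi(y_n)}2,\qquad g(r_{n+1},y_{n+1})\geq\frac{g(r_n,y_n)}{\rho}.
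\]
Because $g$ is bounded on $\Omega$, there is a last index $m$ with $(r_m,y_m)\in\Omega$.

For $n\leq m$, the upper bound on $g$ forces $k(y_n)\geq2+\eta n$. Also $k(y_n)\geq k(y_0)-n$. Therefore
\[
k(y_0)+n+1\leq k(y_n)+2n+1\leq(2+2/\eta)\,k(y_n).
\]
Let $\psi$ follow a unit speed geodesic from $x_0$ to $y_0$, and then each segment $[y_n,y_{n+1}]$, $n<m$, in unit time. On this segment $k\geq k(y_n)-\log2\geq k(y_n)/2$. Hence $\psi\in\Gamma_M$. The integrand in (G) is at least $\phi(y_n)^2$ on the unit interval ending at $k(y_0)+n$. Thus
\[
r_{m+1}-r_0\leq\sum_{n=0}^m\phi(y_n)^2\leq\Theta_M .
\]
This means $(r_{m+1},y_{m+1})\in\Omega$, a contradiction. So $u(r_0,\cdot)\leq A'e^{2(C_1+1)}V(r_0,\cdot)\leq CA$.

\smallskip\noindent\emph{Under (W).} Set $\lambda=1+p'/2$, $\ell_n=n\log\lambda/C_1$ and $T_3=3R^2+\sum_{n\geq0}w(\ell_n)^2<\infty$. Suppose that
\[
u(r_n,y_n)>2A\lambda^n\qquad\text{and}\qquad0\le r_n-r_0\leq\sum_{i<n}w(\ell_i)^2 .
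\]
Start the process at $(r_n,y_n)$, and stop it on leaving $U_{\ell_n}$ or at time $r_n+w(\ell_n)^2$, whichever comes first. By \eqref{eq:apriori}, $u\leq A\lambda^n$ at the points of $\Omega$ where $k\leq\ell_n$. If we had $u\leq2A\lambda^{n+1}$ on $[r_n,r_n+w(\ell_n)^2]\times D$, then \eqref{eq:exit} would give
\[
u(r_n,y_n)\leq2A\lambda^n\big(p'/2+(1-p')\lambda\big)\leq2A\lambda^n .
\]
So this set contains a point $(r_{n+1},y_{n+1})$ where $u>2A\lambda^{n+1}$. Since $u$ is bounded, the induction cannot start, which means that $u(r_0,\cdot)\leq2A$.
\end{proof}

\subsubsection{Conclusion of the proof of Lemma~\ref{lem:key}}

Take $T=\max(T_1+T_2,T_3)$. For $r\geq s+T$ and $t\geq r+T$, Lemmas~\ref{lem:return} and~\ref{lem:carleson} give
\[
Q_{s,t}f(x)\geq Q_{s,r-T_1}\1_{B_0}(x)\,\inf_{B_0}Q_{r-T_1,t}f\geq\frac cC\,Q_{s,r-T_1}\1(x)\,\|Q_{r,t}f\|_\infty .
\]
Since $Q_{s,r-T_1}\1\geq Q_{s,r}\1$, integrating with respect to $\mu$ proves the lemma.\qed

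\subsection{Necessity of condition (G)}\label{sec:nec}

Assume that (G) fails. Let $Z$ be a Brownian motion, and take
\[
\kappa=\phi^{-2}\ \text{ on }\mathcal S,\qquad\kappa=\Lambda\phi^{-2}\ \text{ outside }\mathcal S,
\]
for a closed set $\mathcal S\subset[0,\infty)\times D$ and a constant $\Lambda\ge1$ to be chosen. Then (H) holds, and so does (K) by Remark~\ref{rem:K}. The set $\mathcal S$ will be a shelter which extends slowly towards $x_0$. We show that the conditioned process is unlikely to get far ahead of it.

\medskip\noindent\emph{Step 1: construction of $\mathcal S$.} A curve with $L\geq1$ can be extended by a constant to an interval $[0,2^{J+1}]$, at the price of doubling $M$. So there is $M$ such that the integral in (G) is unbounded over the curves of $\Gamma_M$ defined on such intervals. For such a curve and $0\leq j\leq J$, let $\psi_j=\psi([2^j,2^{j+1}])$, and let $z_j$ maximize $\phi$ on $\psi_j$. The integral is at most
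\[
R^2+\sum_{i=0}^J2^i\sum_{j=i}^J\phi(z_j)^2\leq R^2+2\sum_{j=0}^J2^j\phi(z_j)^2 .
\]
Hence, for every $n\geq1$, we can choose $J\geq n$ and such a curve with $\sum_{j=n}^J2^j\phi(z_j)^2\geq n$. Choose times $t_J<\dots<t_n<t_{n-1}=:t_*$ with
\[
t_{j-1}-t_j=2^j\phi(z_j)^2,
\]
in such a way that the intervals $[t_J,t_*]$ associated with different values of $n$ are disjoint. Put
\[
F_j=\{y\in D:k(y,\psi_j)\leq1\},\qquad\mathcal S_j=[t_j,t_*]\times F_j .
\]
Let $\mathcal S$ be the union of the sets $\mathcal S_j$, over $n\leq j\leq J$ and over all $n$.

We now fix $n$ and work under $\P=\P_{t_J,z_J}$. Let $H_j$ be the first time at which $(t,Z_t)\in\mathcal S_j$, with $H_j=\infty$ if there is none.

\medskip\noindent\emph{Step 2: surviving inside $\mathcal S$.} Let $q_0$ be the value of $q$ for Brownian motion killed at rate $\phi^{-2}$. It does not depend on $\Lambda$. We claim that
\begin{equation}\label{eq:shelter}
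\P(t_*<\tau)\geq q^5q_0^{22\cdot2^j}\,\P(H_j<\tau),\qquad n\leq j\leq J .
\end{equation}
To prove this we may reset $\kappa=\phi^{-2}$ after time $t_*$. From a point of $\mathcal S_j$, make five moves leading to a point of $\psi_j$. Then, for $i=j,j-1,\dots,n$ in turn, make $5\cdot2^i$ moves along $\psi_i$ to $z_i$, then $2^i$ moves from $z_i$ to $z_i$, then $5\cdot2^i$ moves along $\psi_i$ to $\psi(2^i)$.

Phase $i$ takes place in $F_i$ and lasts at least $t_{i-1}-t_i$. By induction, it starts no earlier than $t_i$. Thus $\kappa=\phi^{-2}$ during all the phases, and the last one ends no earlier than $t_*$. The phases comprise at most $22\cdot2^j$ moves, which proves \eqref{eq:shelter}.

\medskip\noindent\emph{Step 3: travelling outside $\mathcal S$.} Start the sequence of steps $(\theta_i)$ at any point, and call a step \emph{exposed} if $(t,Z_t)\notin\mathcal S$ throughout it. By Brownian scaling, the variables $\xi_i=(\theta_{i+1}-\theta_i)/\phi(Z_{\theta_i})^2$ are independent, identically distributed and positive. Put $a(\lambda)=\E e^{-4\lambda\xi_0/9}$. Then $a(1)<1$, and $a(\lambda)\to0$ as $\lambda\to\infty$.

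The integral of $\kappa$ over step $i$ is at least $4\xi_i/9$, and at least $4\Lambda\xi_i/9$ if the step is exposed. Summing over the possible indices of the first $m$ exposed steps, we see that the probability of surviving $m$ exposed steps is at most
\[
\Big(a(\Lambda)\sum_{i\geq0}a(1)^i\Big)^m=\Big(\frac{a(\Lambda)}{1-a(1)}\Big)^m .
\]
We fix $\Lambda$ so that $a(\Lambda)/(1-a(1))\leq(q_0^{22}/e)^{4M}$.

Fix $\ell$, and suppose that $t_*<\tau$ and $k(Z_{t_*})\leq\ell$. The last visit to $\mathcal S$ during $[t_J,t_*]$ takes place in some $\mathcal S_j$, where $k\geq2^j/M-1$. The oscillation of $k(Z)$ over a step is less than $2$. Hence, among the steps started from time $H_j$, at least $(2^j/M-1-\ell)/2-2$ are exposed and survived. This number exceeds $2^j/(4M)$ when $n$ is large. By the strong Markov property at $H_j$ and \eqref{eq:shelter},
\[
\P\big(k(Z_{t_*})\leq\ell,\ t_*<\tau\big)\leq\sum_{j=n}^J\P(H_j<\tau)\,q_0^{22\cdot2^j}e^{-2^j}\leq q^{-5}\,\P(t_*<\tau)\sum_{j\geq n}e^{-2^j}.
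\]
Thus $t_*-t_J\geq n$, and for every fixed $\ell$,
\begin{equation}\label{eq:escape}
\Phi_{t_J,t_*}(\delta_{z_J})(\{k\leq\ell\})\longrightarrow0\qquad\text{as }n\to\infty .
\end{equation}

\noindent\emph{Step 4: conclusion.} Suppose that the process is uniformly mixing, and choose $h>0$ with $Ce^{-\gamma h}\leq1/4$ in \eqref{eq:mix}. For $t\geq s+h$, every $\Phi_{s,t}(\mu)$ is then within $1/4$ of $\Phi_{t-h,t}(\delta_{x_0})$. By \eqref{eq:stay}, the latter measure has a density bounded by $(2\pi h)^{-d/2}q^{-1-h/\phi(x_0)^2}$. Since $|U_\ell|\to0$, there is $\ell$ such that $\Phi_{s,t}(\mu)(\{k\leq\ell\})\geq1/2$ for all $\mu$, $s$ and $t\geq s+h$. This contradicts \eqref{eq:escape}, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

\emph{Step 1: necessity of (G$_0$).} As in the last step above, \eqref{eq:mix} provides $h>0$ such that every $\Phi_{0,h}(\delta_x)$ is within $1/4$ of $\Phi_{0,h}(\delta_{x_0})$. So there is $\ell$ with $\Phi_{0,h}(\delta_x)(\{k\leq\ell\})\geq1/2$ for all $x$. Let $k(x)\geq\ell+1$. The process cannot reach $\{k\leq\ell\}$ before $\theta_n$, where $n=\lfloor k(x)-\ell\rfloor$. By \eqref{eq:stay} and \eqref{eq:few},
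\[
\tfrac12\,q^{1+h/\phi(x)^2}\leq\P_{0,x}\big(k(Z_h)\leq\ell,\ h<\tau\big)\leq Ce^\ell\rho^{k(x)-\ell-1}.
\]
Hence $k\leq C(1+\phi^{-2})$ on $D$, which gives (G$_0$).

\medskip
From now on $d=2$, the process is homogeneous and (G$_0$) holds. We start at time $0$ and write $\P_x=\P_{0,x}$ and $Q_t=Q_{0,t}$. We keep the notation of the proof of Lemma~\ref{lem:return}, and put $\zeta_j=S_j\wedge\tau$.

\medskip\noindent\emph{Step 2: conditional exponential moments of $S_j$.} We have $\zeta_j\leq O_r$ with $r^2=C_02^{-j}$. By \eqref{eq:occ}, there is $c_0>0$ such that
\begin{equation}\label{eq:mom}
\E_y\,e^{2c_02^j\zeta_j}\leq2\qquad\text{for all }y\in D,\ j\geq0 .
\end{equation}
For $0\leq\lambda\leq c_02^j$, let $g_\lambda(y)=\E_y[e^{\lambda S_j};\,S_j<\tau]\in(0,2]$. We claim that
\begin{equation}\label{eq:ell}
\sup_{B_z}g_\lambda\leq C\inf_{B_z}g_\lambda\qquad\text{for all }z\in D,
\end{equation}
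with $C$ independent of $j$, $\lambda$ and $z$. If $k(z)>2^j+1$, then $\overline B(z,\phi(z)/2)\subset U_{2^j}$ and $\lambda\leq c_0C_0\phi(z)^{-2}$. So \eqref{eq:harnack} applies to the time independent function $g_\lambda$, with $v=\kappa-\lambda$. If $k(z)\leq2^j+1$, ten moves along a geodesic lead from $B_z$ into $\{k\leq2^j\}$, so $g_\lambda\geq q^{10}$ on $B_z$. This proves \eqref{eq:ell}.

By \eqref{eq:mom} we may differentiate under the expectation, and the Markov property gives
\[
\partial_\lambda g_\lambda(x)=\E_x\int_0^{\zeta_j}e^{\lambda t}g_\lambda(Z_t)\,dt .
\]
Let $\mathcal N$ be a maximal $1/5$-separated subset of $(D,k)$. The balls $B_z$, $z\in\mathcal N$, cover $D$. Let $H$ be the hitting time of $B_z$. The times at which $Z_t\in B_z$ contribute at most
\[
\E_x[e^{\lambda H};H<\zeta_j]\cdot\sup_{B_z}g_\lambda\cdot\sup_{y\in D}\E_y\big[e^{\lambda\zeta_j}O_{2\phi(z)}\big].
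\]
The last factor is at most $C\phi(z)^2$, by the Cauchy--Schwarz inequality, \eqref{eq:mom} and \eqref{eq:occ}. The product of the first two is at most $Cg_\lambda(x)$, by \eqref{eq:ell} and the inequality $g_\lambda(x)\geq\E_x[e^{\lambda H};H<\zeta_j]\inf_{B_z}g_\lambda$. Summing over $z$ and using \eqref{eq:area}, we get $\partial_\lambda g_\lambda\leq C_2g_\lambda$, with $C_2$ independent of $j$. Hence $g_\lambda\leq e^{C_2\lambda}g_0$. Taking $\lambda=c_02^j$, we obtain for every $T_4>0$
\begin{equation}\label{eq:tail}
\P_x(T_4<S_j<\tau)\leq e^{-c_0(T_4-C_2)2^j}\,\P_x(S_j<\tau).
\end{equation}

\noindent\emph{Step 3: proof of \eqref{eq:return}.} Choose $T_4$ so that the exponential in \eqref{eq:tail} is at most $\frac12e^{-(C_1+1)2^j}$ for all $j$. Then
\[
\P_x(T_4<S_j<\tau)\leq e^{-(C_1+1)2^j}\,\P_x(S_j\leq T_4,\ S_j<\tau).
\]
Choose $N$ with $(1-p)^N\leq e^{-(C_1+1)}$, and put $T'=T_4+2NC_0$ and $E_j=E_j'\cup\{S_j>T_4\}$. Inequality \eqref{eq:Eprime} uses only (K) and (G$_0$). Together with the last display, it gives property (a) in the proof of Lemma~\ref{lem:return}. If $E_i$ failed on $A_*$, we would have $T'<S_{i-1}\wedge\tau\leq T_4+2NC_0$, so (b) holds as well. Since Lemma~\ref{lem:chain} is valid for $d=2$, Step~1 of that proof yields \eqref{eq:return}.

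\medskip\noindent\emph{Step 4: conclusion.} By \cite[Theorem~2.1]{CV16}, a homogeneous process is uniformly mixing provided that there are a probability measure $\nu$ and $t_0,c>0$ such that
\begin{equation}\label{eq:CV}
\Phi_{0,t_0}(\delta_x)\geq c\,\nu\quad\text{for all }x\in D,\qquad\nu(Q_t\1)\geq c\,\|Q_t\1\|_\infty\quad\text{for all }t\geq0 .
\end{equation}
Let $a=3R^2$, $\nu=\Phi_{0,a}(\delta_{x_0})$ and $t_0=T_2+T_1+a$. For bounded $f\geq0$, \eqref{eq:return} and \eqref{eq:chain} give
\[
Q_{t_0}f(x)\geq c\,Q_{T_2}\1(x)\inf_{B_0}Q_{T_1+a}f\geq c\,Q_{t_0}\1(x)\,Q_af(x_0).
\]
This is the first condition in \eqref{eq:CV}.

The second condition is clear for $t\leq T_2+a$, so let $t\geq T_2+a$. By \eqref{eq:return} and \eqref{eq:stay}, $Q_{t+1}\1\geq c_1Q_t\1$ for some $c_1>0$ independent of $t$. By \eqref{eq:mom}, we can fix $j$ with $\P_y(\zeta_j>1)\leq c_1/2$ for all $y$. Distinguishing whether $\zeta_j>1$ or not, we find
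\[
c_1\|Q_t\1\|_\infty\leq\|Q_{t+1}\1\|_\infty\leq\frac{c_1}2\|Q_t\1\|_\infty+\sup_{\{k\leq2^j\}}Q_t\1 .
\]
By \eqref{eq:chain} and $T_1\geq a$, the last term is at most $CQ_{t+a}\1(x_0)\leq C\nu(Q_t\1)$. This proves \eqref{eq:CV}, and hence Theorem~\ref{thm:plane}.\qed

\end{document}
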